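\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathbf d}
\newcommand{\da}{^{\downarrow}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pot}{\mathrm P_\varphi}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An elementary proof of the existence of\\ universally optimal $(\alpha,\dd)$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
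\noindent Fix dimensions $\dd=(d_1,\dots,d_m)$ and weights $\alpha=(\alpha_1,\dots,\alpha_n)$. An $(\alpha,\dd)$-design consists of $m$ sequences $\cF_j=\{f_{ij}\}_{i=1}^n$ in $\C^{d_j}$ with $\sum_j\|f_{ij}\|^2=\alpha_i$ for all $i$. Benac, Massey, Ruiz and Stojanoff proved that one such design minimizes $\sum_j\tr\varphi(S_{\cF_j})$ for all convex functions $\varphi$ at once. They also proved that it consists of frames, that it can be built in finitely many steps, and that every minimizer for a strictly convex $\varphi$ has the same explicit spectra. We give a short proof of the whole theorem. The optimal eigenvalues are the slopes of a concave polygon, and at most $n-1$ plane rotations produce the design. A single identity, which writes the excess potential of any design as a sum of non-negative terms, gives both optimality and uniqueness. The only tools are the spectral theorem and supporting lines of convex functions.
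\end{abstract}

\tableofcontents

\section{Introduction}

A frame for $\C^d$ is a spanning sequence $\cF=\{f_i\}_{i=1}^n$. A vector $f$ is recovered from the coefficients $\ip{f}{f_i}$ by inverting the frame operator $S_\cF=\sum_i f_if_i^*$, so one wants the eigenvalues of $S_\cF$ to be close together. Their spread can be measured by the frame potential $\tr S_\cF^2$ of Benedetto and Fickus \cite{BF}, by the mean squared error $\tr S_\cF^{-1}$, or by $\tr\varphi(S_\cF)$ for any convex function $\varphi$. For vectors of prescribed norms, the minimizers of the frame potential were determined in \cite{CKFT}, and Massey and Ruiz \cite{MR} showed that they minimize every convex potential. The same configurations had appeared in communication theory \cite{VA}.

\pausa
Benac, Massey, Ruiz and Stojanoff \cite{BMRS} considered $m$ sequences, in spaces of dimensions $d_1,\dots,d_m$, whose $i$-th vectors share an energy budget $\alpha_i$. Their main theorem \cite[Theorems 3.14 and 3.15]{BMRS} constructs such a family that minimizes all joint convex potentials, and shows that the optimal spectra are unique. It is Theorem \ref{main} below.

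\pausa
The proof in \cite{BMRS} quotes three classical results: the Schur--Horn theorem for frames, the description of majorization by doubly stochastic matrices, and the inequalities for convex functions that majorization implies. It characterizes the attainable spectra by way of partitions of the weights, and finds a candidate by a two-stage recursion on averages. It then proves a majorization relation block by block, and deduces uniqueness from the convexity of the set of attainable spectra. This is the simplest earlier proof that we know. Later work treats more general problems: completions and local minimizers \cite{BMRS2}, simultaneous approximation \cite{BRR}, and shift invariant spaces \cite{BMRS3}. (For \cite{BMRS2} and \cite{BMRS3} we rely on their abstracts and on the account of the former in \cite{BRR}.)

\pausa
Our proof quotes none of the three classical results, and no result of \cite{BMRS}. It consists of two short lemmas and the identity \eqref{identity}. The identity comes from computing each trace in a basis that makes the corresponding sequence triangular. It compares an arbitrary design directly with the optimal one, so the set of attainable spectra never has to be described, and uniqueness is its case of equality. Partitions of the weights are not needed either, because all $m$ frames are built at once.

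\pausa
The ingredients have a history. The rotations of Lemma \ref{rotations} are those of the generalized Bendel--Mickey algorithm of Dhillon, Heath, Sustik and Tropp \cite{DHST}. Using one angle for all $m$ sequences is the counterpart, for vectors, of the common doubly stochastic matrix in \cite[Theorem 3.5]{BMRS}. The polygon of Lemma \ref{slopes} is the least concave majorant of isotonic regression, or the taut string of Veinott \cite{V}. It solves a scalar convex program with ascending constraints, and certifying the solution of such a program by multipliers is standard; see \cite{PS,AS}. The fact that $k$ vectors span at most $k$ dimensions is the usual explanation of Schur's inequalities for frames \cite[Section 1]{FMP}, and bounding $\tr\varphi(S)$ in a chosen basis is the idea of Peierls' inequality. Our contribution is the identity \eqref{identity} and the direct proof that it allows.

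\pausa
Section \ref{prelim} fixes the notation. Section \ref{designs} states the problem and contains the proof. In Section \ref{final} we recover the other results of \cite[Section 3]{BMRS} on spectra, describe the minimizers geometrically, and work out two examples.

\section{Preliminaries}\label{prelim}

{\bf Notation and terminology.} We write $\I_d=\{1,\dots,d\}$ and $t^+=\max\{t,0\}$. The non-increasing rearrangement of $x\in\R^d$ is $x\da$, and $X\da$ is the set of non-increasing vectors in $X\subseteq\R^d$. For a selfadjoint matrix $S$, the vector $\lambda(S)$ lists its eigenvalues, with multiplicity, in non-increasing order.

\subsection{Majorization}

For $x,y\in\R_{\ge0}^d$, the relation $x\prec y$ means that $\sum_{k\le r}x_k\da\le\sum_{k\le r}y_k\da$ for all $r\in\I_d$, with equality for $r=d$. Besides this definition we need only the formula
\begin{equation}\label{topsum}
\sum_{k\le r}x_k\da=\min_{t\ge0}\Big(rt+\sum_{k\in\I_d}(x_k-t)^+\Big).
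\end{equation}
Here ``$\le$'' follows from $x_k\le t+(x_k-t)^+$, and $t=x_r\da$ gives equality.

\subsection{Frames and convex potentials}

Let $\cF=\{f_i\}_{i\in\I_n}$ be a sequence in $\C^d$, with $d\le n$. Its frame operator satisfies $\ip{S_\cF e}{e}=\sum_i|\ip{f_i}{e}|^2$, so $\cF$ is a frame exactly when $S_\cF$ is invertible. For $a\ne b$, expanding the products shows that $S_\cF$ and $\|f_a\|^2+\|f_b\|^2$ are unchanged by the \emph{rotation}
\begin{equation}\label{rot}
(f_a,\,f_b)\longmapsto(\cos\theta\,f_a+\sin\theta\,f_b,\ -\sin\theta\,f_a+\cos\theta\,f_b).
\end{equation}
We call an orthonormal basis $\{e_k\}_{k\in\I_d}$ \emph{triangular} for $\cF$ if
\begin{equation}\label{tri}
\ip{f_i}{e_k}=0\quad\text{whenever } i<k.
\end{equation}
Such a basis always exists. Choose $e_d,e_{d-1},\dots,e_1$ in turn, taking for $e_k$ a unit vector orthogonal to the $d-1$ vectors $f_1,\dots,f_{k-1},e_{k+1},\dots,e_d$.

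\pausa
By a \emph{convex function} we mean a convex $\varphi$ on $[0,\infty)$ with real values, except that $\varphi(0)=+\infty$ is allowed, so as to include $\varphi(x)=1/x$. Strict convexity refers to $(0,\infty)$. The right derivative $\varphi'_+$ is finite and non-decreasing on $(0,\infty)$, and
\begin{equation}\label{support}
\varphi(x)-\varphi(t)-\varphi'_+(t)\,(x-t)\ge0\qquad\text{for } x\ge0,\ t>0.
\end{equation}
If $\varphi$ is strictly convex, then $\varphi'_+$ is strictly increasing and equality in \eqref{support} holds only for $x=t$. The \emph{convex potential} of $\cF$ is $\tr\varphi(S_\cF)=\sum_k\varphi(\lambda_k(S_\cF))$.

\section{On optimal $(\alpha,\dd)$-designs}\label{designs}

\subsection{Setting the problem}

From now on we fix $\dd=(d_j)_{j\in\I_m}\in(\N^m)\da$ and $\alpha=(\alpha_i)_{i\in\I_n}\in(\R_{\ge0}^n)\da$, with $d_1\le n$ and $\alpha_{d_1}>0$. The last condition holds when all weights are positive. Without it no design consists of frames; that case is covered in Remark \ref{degenerate}.

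\begin{fed}[\cite{BMRS}]
The set $\cD(\alpha,\dd)$ of \emph{$(\alpha,\dd)$-designs} consists of the families $\Phi=(\cF_j)_{j\in\I_m}$ of sequences $\cF_j=\{f_{ij}\}_{i\in\I_n}$ in $\C^{d_j}$ that satisfy
\[
\sum_{j\in\I_m}\|f_{ij}\|^2=\alpha_i\qquad\text{for } i\in\I_n.
\]
For such a family and a convex function $\varphi$, put
\[
\pot(\Phi)=\sum_{j\in\I_m}\tr\varphi(S_{\cF_j})
\qquad\text{and}\qquad
\Lambda_\Phi=\big(\lambda(S_{\cF_1}),\dots,\lambda(S_{\cF_m})\big).
\]
\end{fed}

\noindent
The problem is to minimize $\pot$ on $\cD(\alpha,\dd)$, to construct a minimizer, and to find the spectra of all minimizers. The answer involves the numbers
\[
h_k=\#\{j\in\I_m:\ d_j\ge k\}\qquad\text{for } k\in\I_n,
\]
which are positive for $k\le d_1$ and zero for $k>d_1$.

\subsection{Main results}

We first construct designs with given spectra.

\begin{lem}\label{rotations}
Let $\nu_j=(\nu_{kj})_{k\in\I_{d_j}}\in(\R_{\ge0}^{d_j})\da$ for $j\in\I_m$, and put $\sigma_k=\sum_{j:\,d_j\ge k}\nu_{kj}$ for $k\in\I_n$. If $\alpha\prec\sigma$, then some $\Phi\in\cD(\alpha,\dd)$ has $\lambda(S_{\cF_j})=\nu_j$ for all $j$. It is obtained from orthogonal sequences by at most $n-1$ rotations, each applied to all $m$ sequences.
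\end{lem}

\begin{proof}
Start with $f_{ij}=\sqrt{\nu_{ij}}\,u_i$ for $i\le d_j$, where $u_i$ is the $i$-th standard basis vector, and $f_{ij}=0$ for $i>d_j$. These sequences have the required spectra. Their weights $w_i=\sum_j\|f_{ij}\|^2$ form the non-increasing vector $\sigma$, so
\begin{equation}\label{invariant}
\sum_{i\le r}(w_i-\alpha_i)\ge0\quad\text{for } r\in\I_n,\quad\text{with equality for } r=n.
\end{equation}

Suppose that \eqref{invariant} holds and $w\ne\alpha$. Then there is a first index $b$ with $w_b<\alpha_b$, and there is some $a<b$ with $w_a>\alpha_a$. Thus
\[
w_a>\alpha_a\ge\alpha_b>w_b.
\]
Apply \eqref{rot} to every pair $(f_{aj},f_{bj})$, with the same angle $\theta$. The frame operators and the sum $w_a+w_b$ do not change, and at $\theta=\pi/2$ the values of $w_a$ and $w_b$ are exchanged. By continuity there is a first $\theta>0$ at which $w_a=\alpha_a$ or $w_b=\alpha_b$, and we stop there.

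We still have $w_i\ge\alpha_i$ for all $i<b$, which gives \eqref{invariant} for $r<b$. The sums with $r\ge b$ have not changed. So \eqref{invariant} persists, while the number of indices with $w_i\ne\alpha_i$ has dropped. This number is never $1$, since the totals agree. Hence $w=\alpha$ after at most $n-1$ steps.
\end{proof}

Next we define the optimal eigenvalues.

\begin{fed}\label{defmu}
For $0\le k\le n$ let $H_k=\sum_{i\le k}h_i$ and $A_k=\sum_{i\le k}\alpha_i$, so that $0=H_0<\dots<H_{d_1}=\dots=H_n$. Let $L:[0,H_n]\to\R$ be the concave function whose graph is the upper boundary of the convex hull of the points $(H_k,A_k)$. For $k\in\I_{d_1}$ let $\mu_k$ be the slope of $L$ on $[H_{k-1},H_k]$. For $d_1<k\le n$ put $\mu_k=\mu_{d_1}$.
\end{fed}

\begin{lem}\label{slopes}
We have $\mu_1\ge\dots\ge\mu_n>0$ and, for $r\in\I_n$,
\begin{equation}\label{slack}
\sum_{k\le r}h_k\mu_k\ge\sum_{k\le r}\alpha_k,\qquad\text{with equality if $r=n$ or $\mu_r>\mu_{r+1}$.}
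\end{equation}
\end{lem}

\begin{proof}
The graph of $L$ is a concave polygon from $(0,0)$ to $(H_n,A_n)$, and each of its corners is a point $(H_r,A_r)$ with $0<r<d_1$. So the slopes do not increase. The last one is $(A_n-A_r)/(H_n-H_r)$ for some $0\le r<d_1$, which is positive because $\alpha_{d_1}>0$. Finally, \eqref{slack} says that $L(H_r)\ge A_r$, with equality for $r=n$ and at the corners.
\end{proof}

\begin{teo}[Benac, Massey, Ruiz and Stojanoff]\label{main}
Let $\mu$ be as in Definition \ref{defmu}.
\begin{enumerate}
\item There is $\Phi\op=(\cF_j\op)_{j\in\I_m}\in\cD(\alpha,\dd)$, constructed with at most $n-1$ rotations, such that $\lambda(S_{\cF_j\op})=(\mu_1,\dots,\mu_{d_j})$ for all $j\in\I_m$. Each $\cF_j\op$ is a frame.
\item For every $\Phi=(\cF_j)_{j\in\I_m}\in\cD(\alpha,\dd)$ and every convex function $\varphi$,
\[
\pot(\Phi\op)\le\pot(\Phi).
\]
Moreover, $\Lambda_{\Phi\op}\prec\Lambda_\Phi$.
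\item If $\varphi$ is strictly convex, then $\pot(\Phi)=\pot(\Phi\op)$ if and only if $\lambda(S_{\cF_j})=(\mu_1,\dots,\mu_{d_j})$ for all $j\in\I_m$. In particular, the minimizers consist of frames and do not depend on $\varphi$.
\end{enumerate}
\end{teo}

\begin{proof}
1. Apply Lemma \ref{rotations} with $\nu_{kj}=\mu_k>0$. Then $\sigma_k=h_k\mu_k$, and $\alpha\prec\sigma$ by \eqref{slack}.

\pausa
2. Write $S_j=S_{\cF_j}$. We may assume that $\pot(\Phi)<\infty$, so that $\varphi$ is finite on the spectrum of each $S_j$. For $k\in\I_n$ put
\[
c_k=\varphi'_+(\mu_k)\qquad\text{and}\qquad\psi_k(x)=\varphi(x)-\varphi(\mu_k)-c_k(x-\mu_k).
\]
Then $c_1\ge\dots\ge c_n$, and $\psi_k\ge0$ by \eqref{support}. Let $\{e_{kj}\}_{k\in\I_{d_j}}$ be a triangular basis for $\cF_j$. In the multiple sums below, $i\in\I_n$, $j\in\I_m$ and $k\in\I_{d_j}$.

On each maximal interval of indices where $\mu_k$ is constant, $c_k$ is constant too, and the numbers $h_k\mu_k$ and $\alpha_k$ have the same sum by the equalities in \eqref{slack}. Therefore
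\[
\sum_{j,k}c_k\mu_k=\sum_{k\in\I_n}c_kh_k\mu_k=\sum_{i\in\I_n}c_i\alpha_i=\sum_{i,j,k}c_i\,|\ip{f_{ij}}{e_{kj}}|^2.
\]
On the other hand, the definition of $\psi_k$ gives
\[
\ip{\varphi(S_j)e_{kj}}{e_{kj}}-\varphi(\mu_k)
=\ip{\psi_k(S_j)e_{kj}}{e_{kj}}+c_k\sum_{i\in\I_n}|\ip{f_{ij}}{e_{kj}}|^2-c_k\mu_k.
\]
Summing over $j$ and $k$, we obtain
\begin{equation}\label{identity}
\boxed{\ \pot(\Phi)-\pot(\Phi\op)=\sum_{j,k}\ip{\psi_k(S_j)e_{kj}}{e_{kj}}+\sum_{i,j,k}(c_k-c_i)\,|\ip{f_{ij}}{e_{kj}}|^2.\ }
\end{equation}
The terms of the first sum are non-negative because $\psi_k\ge0$. In the second sum, the terms with $i<k$ vanish by \eqref{tri}, and the others have $c_k\ge c_i$. Hence $\pot(\Phi\op)\le\pot(\Phi)$.

The entries of $\Lambda_{\Phi\op}$ and those of $\Lambda_\Phi$ both add up to $\sum_i\alpha_i$. So the cases $\varphi(x)=(x-t)^+$, $t\ge0$, together with \eqref{topsum}, give $\Lambda_{\Phi\op}\prec\Lambda_\Phi$.

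\pausa
3. If the potentials are equal, then every term in \eqref{identity} vanishes, and in particular $\ip{\psi_k(S_j)e_{kj}}{e_{kj}}=0$. Strict convexity gives $\psi_k(x)>0$ for $x\ne\mu_k$. By the spectral theorem, $S_je_{kj}=\mu_ke_{kj}$ for all $k\in\I_{d_j}$, so $\lambda(S_j)=(\mu_1,\dots,\mu_{d_j})$. The converse is clear.
\end{proof}

\section{Final comments and examples}\label{final}

The proof of Theorem \ref{main} is complete and uses nothing from this section.

\subsection{On the original formulation}

\begin{rem}[The optimal spectra]
In \cite[Theorem 3.11]{BMRS} the optimal eigenvalues are described as follows. The set $\I_n$ is split into consecutive intervals $B_1,\dots,B_p$, with $d_1\in B_p$, and there are numbers $\gamma_1>\dots>\gamma_p>0$ such that
\[
(\alpha_k)_{k\in B_\ell}\prec(\gamma_\ell h_k)_{k\in B_\ell},
\qquad\text{and hence}\qquad
\gamma_\ell=\frac{\sum_{k\in B_\ell}\alpha_k}{\sum_{k\in B_\ell}h_k}.
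\]
Since $\alpha$ and $h$ are non-increasing, these relations say exactly that the vector equal to $\gamma_\ell$ on $B_\ell$ satisfies \eqref{slack}. So Lemma \ref{slopes} proves that such data exist. The proof of Theorem \ref{main} used only the properties of $\mu$ listed in that lemma. By item 3, any such data therefore give the same vector $\mu$, and our spectra are those of \cite{BMRS}.
\end{rem}

\begin{rem}[The attainable spectra]
The condition $\alpha\prec\sigma$ of Lemma \ref{rotations} is also necessary, which gives \cite[Theorem 3.5]{BMRS}. Let $\Phi\in\cD(\alpha,\dd)$ have frame operators $S_j$, spectra $\nu_j$ and triangular bases $\{e_{kj}\}$. Fix $r\in\I_n$ and $j\in\I_m$, and put $s=\min\{r,d_j\}$. By \eqref{tri} and the inequality $S_j\le tI+(S_j-tI)^+$,
\[
\sum_{i\le r}\|f_{ij}\|^2\le\sum_{k\le s}\ip{S_je_{kj}}{e_{kj}}\le st+\tr\big((S_j-tI)^+\big)\qquad\text{for } t\ge0.
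\]
By \eqref{topsum}, the left side is at most $\sum_{k\le s}\nu_{kj}$. Summing over $j$ gives $\sum_{i\le r}\alpha_i\le\sum_{k\le r}\sigma_k$. For $r=n$ both sides equal $\sum_j\tr S_j$.
\end{rem}

\begin{rem}[Degenerate weights]\label{degenerate}
Suppose that only $r$ weights are non-zero, with $1\le r<d_1$, and that $\varphi(0)<\infty$. In any design, each $\cF_j$ lies in a subspace of dimension $d_j'=\min\{d_j,r\}$. Up to unitary maps, the designs are thus the $(\alpha,\dd')$-designs, with $d_j-d_j'$ zeros appended to the $j$-th spectrum. Applying Theorem \ref{main} to $\dd'$ gives all of its conclusions for $\dd$, with $\mu_k=0$ for $k>r$, except the frame property, which is impossible for $\cF_1$. If $\alpha=0$ there is only one design.
\end{rem}

\subsection{A geometric description of the minimizers}

The vectors of a minimizer are known to be eigenvectors of their frame operators; see \cite{CKFT} for $m=1$, and \cite{BMRS2} and \cite[Section 2]{BRR} in general. The second sum in \eqref{identity} yields this at once.

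\begin{cor}
Let $\varphi$ be strictly convex. A design $\Phi\in\cD(\alpha,\dd)$ minimizes $\pot$ if and only if $S_{\cF_j}f_{ij}=\mu_if_{ij}$ for all $i\in\I_n$ and $j\in\I_m$.
\end{cor}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}. For a minimizer, \eqref{identity} gives $\ip{f_{ij}}{e_{kj}}=0$ unless $c_k=c_i$, that is, unless $\mu_k=\mu_i$. Since $S_je_{kj}=\mu_ke_{kj}$, it follows that $S_jf_{ij}=\mu_if_{ij}$.

Conversely, these equations and the equalities in \eqref{slack} give
\[
\sum_j\tr S_j^2=\sum_{i,j}\ip{S_jf_{ij}}{f_{ij}}=\sum_{i\in\I_n}\mu_i\alpha_i=\sum_{k\in\I_n}h_k\mu_k^2.
\]
The last sum is the potential of $\Phi\op$ for the function $x^2$. By item 3 of Theorem \ref{main}, $\Phi$ has the optimal spectra.
\end{proof}

\subsection{Examples}

The angles in Lemma \ref{rotations} are explicit. Before a rotation, put
\[
\tau=\max\{\alpha_a,\ w_a+w_b-\alpha_b\}\qquad\text{and}\qquad\rho=\operatorname{Re}\sum_j\ip{f_{aj}}{f_{bj}}.
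\]
Then $w_b<\tau<w_a$, and the rotation stops when the $a$-th weight reaches $\tau$. So $\tan\theta$ is the unique positive root of $(w_b-\tau)x^2+2\rho x+(w_a-\tau)=0$.

\begin{exa}
Let $\alpha=(8,2,2,2)$ and $\dd=(3,2)$, so that $h=(2,2,1,0)$. The polygon has vertices $(0,0)$, $(2,8)$ and $(5,14)$, and $\mu=(4,2,2,2)$. The initial weights are $w=(8,4,2,0)$. One rotation, with $a=2$, $b=4$ and $\theta=\pi/4$, gives the optimal design
\[
\cF_1\op=\{2u_1,\ u_2,\ \sqrt2\,u_3,\ -u_2\}\ \text{ in }\C^3,\qquad
\cF_2\op=\{2u_1,\ u_2,\ 0,\ -u_2\}\ \text{ in }\C^2.
\]
\end{exa}

\begin{exa}
Take $\alpha=(20,\,19.5,\,10,\,5,\,4.5,\,3,\,2.4,\,2)$ and $\dd=(5,4,4,3,2)$, as in \cite[Example 4.4]{BMRS}. Then $h=(5,5,4,3,1,0,0,0)$, and the polygon has vertices $(0,0)$, $(5,20)$, $(10,39.5)$ and $(18,66.4)$. Its slopes give
\[
(\mu_1,\dots,\mu_5)=(4,\ 3.9,\ 3.3625,\ 3.3625,\ 3.3625),
\]
in agreement with the values computed there.
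\end{exa}

\end{document}
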